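\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[bookmarks=false]{hyperref}

\def\O{{\mathcal{O}}}
\def\ol{\overline}
\newcommand{\sHom}{\mathcal{H}om}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of Ejiri's theorem]{A short proof of Ejiri's theorem on\\ Albanese morphisms in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ejiri proved that, in positive characteristic, the Albanese morphism of a
projective pair with nef anti-log canonical divisor is an algebraic fiber space
as soon as its geometric generic fiber is $F$-pure.
We give a short proof of this theorem.
It replaces the weak positivity theorem by one inequality for a nef threshold
over a curve, and it needs no assumption on the Cartier index.
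\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}
Non-positivity of the canonical divisor strongly restricts the Albanese morphism.
For a complex projective manifold $X$, this morphism is surjective with connected
fibers if $\kappa(X)=0$, by Kawamata~\cite{Kaw81}, and also if $-K_X$ is nef,
by Zhang~\cite{Zha05}.
In characteristic $p>0$, Wang~\cite{Wan16} obtained surjectivity for threefolds
with $-K_X$ semi-ample and $F$-pure general fiber.
Ejiri~\cite[Theorem~1.1]{Eji19a} then established the analogue of Zhang's theorem
in every dimension, again for $F$-pure fibers.

The purpose of this paper is to give a short proof of Ejiri's theorem.
His statement is the following one, with the extra hypothesis that $p$ does not
divide the Cartier index of $K_X+\Delta$.

\begin{thm}\label{thm:main}
Over an algebraically closed field of characteristic $p>0$, consider a normal
projective variety $X$ and an effective $\mathbb Q$-Weil divisor $\Delta$ such
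that $-(K_X+\Delta)$ is $\mathbb Q$-Cartier and nef.
Write $a:X\to A$ for the Albanese morphism and $\ol\eta$ for the geometric generic
point of $a(X)$.
Suppose that $(X_{\ol\eta},\Delta|_{X_{\ol\eta}})$ is $F$-pure.
Then $a$ is an algebraic fiber space, that is, $a$ is surjective and
$a_*\O_X=\O_A$.
\end{thm}

More recently, Ejiri and Patakfalvi~\cite{EP23} proved the surjectivity of $a$,
and Fan and Zhang~\cite{FZ26} the equality $a_*\O_X=\O_A$, with no hypothesis on
the fibers. Their results require $(X,\Delta)$ to be strongly $F$-regular, so they
do not contain Theorem~\ref{thm:main}.

As in~\cite{Eji19a}, we take the Stein factorization $X\to Y\to A$, show that
$K_Y$ is trivial, and deduce that $Y=A$.
The first step is the main difficulty.
In~\cite{Eji19a} it is handled by an alteration and the weak positivity theorem
of~\cite{Eji19b}. The proof of the latter uses iterated trace maps, their uniform
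surjectivity on direct images, Keeler's relative vanishing theorem,
Castelnuovo--Mumford regularity for multiplication maps, and a numerical invariant
of coherent sheaves.
We avoid all of these by proving the next inequality directly.

\begin{thm}\label{thm:degree}
Let $X$ and $\Delta$ be as in the first sentence of Theorem~\ref{thm:main}, and
let $f:X\to Y$ be a surjective morphism to a normal projective variety of
dimension $d\ge1$ with geometric generic point $\ol\eta$.
If $(X_{\ol\eta},\Delta|_{X_{\ol\eta}})$ is $F$-pure, then
$K_Y\cdot H^{d-1}\le0$ for every very ample divisor $H$ on $Y$.
\end{thm}

To prove it, we fix a curve $C\subseteq Y$ and a sufficiently ample line bundle on
$f^{-1}(C)$. Let $t$ be the largest multiple of a fiber that can be subtracted from
this line bundle without losing nefness.
One application of the trace of the $e$-th relative Frobenius morphism gives
$$
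(p^e-1)\,K_Y\cdot C<t+2,
$$
and we let $e$ tend to infinity.
The scheme $f^{-1}(C)$ need not be reduced, equidimensional or flat over $C$.

For the second step, \cite{Eji19a} quotes a theorem of Hacon and
Patakfalvi~\cite{HP16}; another approach, through the structure of
${F_A}_*\O_A$, is given in~\cite[\S3]{EP23}.
We use a short computation with jets instead (Lemma~\ref{lem:jets}).
Beyond basic facts, the only results that we quote are Fujita's vanishing theorem,
purity of the branch locus and the Serre--Lang theorem.
The original proof relies on these three as well.

Several of the ideas are borrowed.
The relative trace map is that of Patakfalvi, Schwede and Zhang~\cite{PSZ18}, and
its use to bound $K_Y$ by comparing a threshold with itself is due to
Ejiri~\cite{Eji19b}.
Nef thresholds over a curve appear in Patakfalvi's proof of
semi-positivity~\cite{Pat14}, where they are combined with lifting of sections and
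fiber products.
Lemma~\ref{lem:jets} is not new: it is a simple instance of Abramovich's method of
higher Gauss maps~\cite{Abr94}.
Our contribution is the direct argument of Section~\ref{section:nef} and the
resulting short route to Theorem~\ref{thm:main}.

\section{Notation and conventions}\label{section:notation}
The ground field $k$ is algebraically closed of characteristic $p>0$.
Varieties are integral, separated and of finite type over $k$.
The letter $q$ always stands for a power $p^e$ with $e>0$, and $F^e$ for the
$e$-th iterate of the absolute Frobenius morphism.
Given an effective $\mathbb Q$-Weil divisor $\Delta$ on a normal variety $X$, put
$$
B_q:=\lfloor(q-1)\Delta\rfloor
\quad\text{and}\quad
\mathcal M_q:=\O_X\big((1-q)K_X-B_q\big).
$$

Let $f:X\to Y$ be a surjective morphism to a variety with geometric generic point
$\ol\eta$, and let $\O_{X_{\ol\eta}}(B_q)$ be the pullback of $\O_X(B_q)$ by the
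flat morphism $X_{\ol\eta}\to X$.
The $F$-purity of $(X_{\ol\eta},\Delta|_{X_{\ol\eta}})$ will be used only in the
following form: \textit{for infinitely many $q$, the natural homomorphism}
\begin{equation}\label{eq:split}
\O_{X_{\ol\eta}}\longrightarrow F^e_*\O_{X_{\ol\eta}}(B_q)
\end{equation}
\textit{is locally a split injection.} We call these $q$ \textit{admissible}.
With the definition of $F$-purity in~\cite{HW02,Eji19b}, every $q$ is admissible.
For a sharply $F$-pure pair, $p^e$ is admissible whenever $e$ is sufficiently
divisible. Thus our proof covers both conventions.
Note that the injectivity of~\eqref{eq:split} forces $X_{\ol\eta}$ to be reduced.

\section{The trace of a relative Frobenius morphism}\label{section:trace}
In this section, we construct the one homomorphism through which $F$-purity enters
the proof of Theorem~\ref{thm:degree}.
Recall that for a Weil divisor $D$ on a normal variety $X$, there is an
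isomorphism of $F^e_*\O_X$-modules
\begin{equation}\label{eq:duality}
\sHom_X\big(F^e_*\O_X(D),\O_X\big)\cong F^e_*\O_X\big((1-q)K_X-D\big).
\end{equation}
On the smooth locus this is duality for the finite morphism $F^e$
(see~\cite[\S1.3]{BK05}), and it extends to $X$ because both sides are reflexive.

Let $f:X\to U$ be a surjective projective morphism from a normal variety to a
smooth variety, and let $\Delta\ge0$ be a $\mathbb Q$-Weil divisor on $X$.
Fix $q$ and consider the diagram
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix@R=25pt@C=35pt{
X \ar[r]_{\rho} \ar[dr]_{f} \ar@/^15pt/[rr]^{F^e}
 & X' \ar[r]_{\pi} \ar[d]^{f'} & X \ar[d]^{f} \\
 & U \ar[r]_{F^e} & U
}}
\end{equation}
in which the square is cartesian and $\rho$ is the relative Frobenius morphism.
Both $\rho$ and $\pi$ are finite.

\begin{lem}\label{lem:trace}
If $q$ is admissible, then there is a homomorphism
$$
\phi_q:\rho_*\mathcal M_q\longrightarrow {f'}^*\omega_U^{1-q}
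$$
that is surjective over a dense open subset $U_q$ of $U$.
\end{lem}

\begin{proof}
Set $\mathcal W:={f'}^*\omega_U^{1-q}$.
As $F^e_*\O_U$ is locally free, we may pull back by $f$ the
isomorphism~\eqref{eq:duality} for the zero divisor on $U$. This gives
$\sHom_X(\pi_*\O_{X'},\O_X)\cong\pi_*\mathcal W$.
By adjunction and~\eqref{eq:duality}, we obtain isomorphisms of
$\pi_*\O_{X'}$-modules
$$
\pi_*\sHom_{X'}\big(\rho_*\O_X(B_q),\mathcal W\big)
\cong\sHom_X\big(F^e_*\O_X(B_q),\O_X\big)
\cong\pi_*\rho_*\mathcal M_q.
$$
Since $\pi$ is affine, it follows that
$\sHom_{X'}(\rho_*\O_X(B_q),\mathcal W)\cong\rho_*\mathcal M_q$.
We define $\phi_q$ by applying $\sHom_{X'}(-,\mathcal W)$ to the natural map
$\iota:\O_{X'}\to\rho_*\O_X(B_q)$.

This operation commutes with the flat base change $\ol\eta\to U$, where $X'$ is a
$U$-scheme via $f'$.
The field $k(\ol\eta)$ is perfect, so $X'_{\ol\eta}$ is isomorphic to
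$X_{\ol\eta}$ in such a way that $\rho$ becomes $F^e$ and $\iota$
becomes~\eqref{eq:split}. The latter splits locally, so $\phi_q$ is surjective on
$X'_{\ol\eta}$, and hence on the generic fiber of $f'$ by faithful flatness.
As $f'$ is proper, we can take
$U_q:=U\setminus f'(\operatorname{Supp}\operatorname{Coker}\phi_q)$.
\end{proof}

\section{Images of varieties with nef anti-canonical divisor}\label{section:nef}
This section is devoted to Theorem~\ref{thm:degree}.
We need the following uniform version of Serre's vanishing theorem.

\begin{thm}[\textup{Fujita~\cite{Fuj83}; see also~\cite[Theorem~1.5]{Kee03}}]\label{thm:fujita}
Let $V$ be a projective scheme over $k$, let $\mathcal L$ be an ample line bundle
and let $\mathcal F$ be a coherent sheaf on $V$. There is an $n_0$ such that
$H^i(V,\mathcal F\otimes\mathcal L^n\otimes\mathcal N)=0$
for all $i>0$, all $n\ge n_0$ and all nef line bundles $\mathcal N$.
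\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Passing to a larger algebraically closed ground field preserves the hypotheses and
the number $\delta:=K_Y\cdot H^{d-1}$. We may therefore assume that $k$ is
uncountable.

\smallskip\noindent\textit{Step 1. The curve and the threshold.}
Let $U$ be the smooth locus of $Y$, and apply Lemma~\ref{lem:trace} to
$f^{-1}(U)\to U$ for each admissible $q$.
Let $C$ be the intersection of $d-1$ very general members of $|H|$
(so $C=Y$ if $d=1$).
By Bertini's theorem and the normality of $Y$, it is a smooth irreducible
projective curve contained in $U$, and it meets each of the countably many open
sets $U_q$. The line bundle $\omega:=\omega_U|_C$ has degree $\delta$.
Let $g:V\to C$ be the base change of $f$ to $C$.

Take $r>0$ such that $r(K_X+\Delta)$ is Cartier. If $q-1=jr+i$ with $0\le i<r$,
then
$$
\mathcal M_q\cong
\O_X\big(-iK_X-\lfloor i\Delta\rfloor\big)\otimes\O_X\big(-jr(K_X+\Delta)\big).
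$$
So each $\mathcal M_q|_V$ is one of $r$ fixed coherent sheaves, twisted by a nef
line bundle. By Theorem~\ref{thm:fujita}, we can choose an ample line bundle
$\mathcal L$ on $V$ such that
\begin{equation}\label{eq:vanishing}
H^1(V,\mathcal M_q|_V\otimes\mathcal L\otimes\mathcal N)=0
\quad\text{for all $q$ and all nef line bundles $\mathcal N$.}
\end{equation}
Call an integral curve $\Gamma\subseteq V$ \textit{horizontal} if $g(\Gamma)=C$.
Such curves exist because $g$ is surjective, so
$$
t:=\inf_{\Gamma\text{ horizontal}}\frac{\deg\mathcal L|_\Gamma}{\deg(\Gamma/C)}
$$
is a non-negative real number.
Let $n\ge0$ and let $\mathcal Q$ be a line bundle on $C$. Then
$\mathcal L^n\otimes g^*\mathcal Q^{-1}$ has non-negative degree on the curves
contracted by $g$. Its nefness can thus be tested on horizontal curves, and
\begin{equation}\label{eq:nef}
\mathcal L^n\otimes g^*\mathcal Q^{-1}\text{ is nef}
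\quad\Longleftrightarrow\quad\deg\mathcal Q\le nt.
\end{equation}
We stress that $C$, $\mathcal L$ and $t$ are independent of $q$.

\smallskip\noindent\textit{Step 2. A globally generated sheaf.}
Fix an admissible $q$. Restricting~\eqref{eq:diagram} to $C$, we get a projective
morphism $g':V'\to C$ and finite morphisms $\rho:V\to V'$ and $\pi:V'\to V$ with
$g'\circ\rho=g$ and $\pi\circ\rho=F^e$.
The line bundle $\mathcal L':=\pi^*\mathcal L$ is ample, and
$\rho^*\mathcal L'\cong\mathcal L^q$.
Choose $m>0$ such that $\rho_*(\mathcal M_q|_V)\otimes{\mathcal L'}^m$ is globally
generated, and then a line bundle $\mathcal Q$ on $C$ with
$$
\deg\mathcal Q=\lfloor(qm-1)t\rfloor-1.
$$
We claim that
$$
\mathcal G:=\rho_*(\mathcal M_q|_V)\otimes{\mathcal L'}^m\otimes{g'}^*\mathcal Q^{-1}
$$
is still globally generated.
By the choice of $m$, the map ${g'}^*g'_*\mathcal G\to\mathcal G$ is surjective.
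It is therefore enough to show that
$$
\mathcal E:=g'_*\mathcal G\cong
g_*\big(\mathcal M_q|_V\otimes\mathcal L^{qm}\otimes g^*\mathcal Q^{-1}\big)
$$
is globally generated. Let $c\in C$ be a closed point.
By~\eqref{eq:nef}, the line bundle
$\mathcal N:=\mathcal L^{qm-1}\otimes g^*(\mathcal Q(c))^{-1}$ is nef.
The Leray spectral sequence and~\eqref{eq:vanishing} give
$$
H^1(C,\mathcal E(-c))\subseteq
H^1(V,\mathcal M_q|_V\otimes\mathcal L\otimes\mathcal N)=0.
$$
As $C$ is a curve, $H^1$ also vanishes for the quotient $\mathfrak m_c\mathcal E$
of $\mathcal E(-c)$. Hence $H^0(C,\mathcal E)$ surjects onto
$\mathcal E/\mathfrak m_c\mathcal E$, and Nakayama's lemma proves the claim.

\smallskip\noindent\textit{Step 3. The inequality.}
Direct image by the affine morphism $\rho$ commutes with restriction to $C$.
So $\phi_q$ induces a homomorphism
$$
\mathcal G\longrightarrow
{\mathcal L'}^m\otimes{g'}^*(\mathcal Q\otimes\omega^{q-1})^{-1}
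$$
that is surjective over the non-empty open set $C\cap U_q$.
By Step~2, the target is generated by its global sections at every point over
$C\cap U_q$. The same then holds for its pullback by $\rho$, which is
$$
\mathcal L^{qm}\otimes g^*(\mathcal Q\otimes\omega^{q-1})^{-1}.
$$
Every horizontal curve has a point over $C\cap U_q$. Hence this line bundle has
non-negative degree on all horizontal curves, and it is nef.
Now~\eqref{eq:nef} yields $\deg\mathcal Q+(q-1)\delta\le qmt$.
Since $\deg\mathcal Q>(qm-1)t-2$, the terms involving $m$ cancel, and we find
$$
(q-1)\delta<t+2.
$$
This holds for infinitely many $q$, so $\delta\le0$.
\end{proof}

\section{The Albanese morphism}\label{section:albanese}
In this section, we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:degree}.
The Albanese morphism $a:X\to A$ is used only through its universal property: a
morphism from $X$ to an abelian variety can be written as $s\circ a$ for a unique
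morphism of varieties $s$. We recall two classical results.

\begin{thm}\label{thm:etale}
Let $h:Y\to A$ be a finite surjective morphism from a normal variety to an abelian
variety.
\begin{itemize}
\item[$(1)$] \textup{(Zariski--Nagata \cite[X, Th\'eor\`eme~3.1]{SGA1})}
If $h$ is \'etale outside a closed subset of codimension at least two, then $h$ is
\'etale.
\item[$(2)$] \textup{(Serre--Lang \cite[\S18]{Mum70})}
If $h$ is \'etale, then $Y$ has the structure of an abelian variety.
\end{itemize}
\end{thm}

Surjectivity will come from the following lemma.

\begin{lem}[\textup{cf.~\cite{Abr94}}]\label{lem:jets}
Let $Y$ be a normal projective variety whose smooth locus $U$ satisfies
$\omega_U\cong\O_U$.
Let $h:Y\to A$ be a finite morphism to an abelian variety that is separable onto
its image $Z$. Then $Z$ is a translate of an abelian subvariety.
\end{lem}

\begin{proof}
Let $(R,\mathfrak m)$ be the local ring of $A$ at $0$, and let $U_0\subseteq U$ be
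a dense open subset that is \'etale over $Z$. For a closed point $y\in U_0$, let
$J_y\subseteq R$ be the ideal of the translate $Z-h(y)$.
We show that $J_y$ does not depend on $y$.

For $n\ge0$, consider the bundle of jets
$\mathcal P:={\mathrm{pr}_1}_*(\O_{U\times U}/\mathcal I^{n+1})$, where
$\mathcal I$ is the ideal of the diagonal.
Its fiber at $y$ is $\O_{U,y}/\mathfrak m_y^{n+1}$, and it has a filtration with
quotients $S^i\Omega_U^1$ for $0\le i\le n$.
Hence $\det\mathcal P$ is a power of $\omega_U$, and so it is trivial.
The morphism $U\times U\to A$ given by $(y,y')\mapsto h(y')-h(y)$ contracts the
diagonal to $0$. Pulling back functions, we obtain a homomorphism
$$
\alpha:(R/\mathfrak m^{n+1})\otimes_k\O_U\longrightarrow\mathcal P.
$$
At a closed point $y\in U_0$, \'etaleness identifies the fiber of $\alpha$ with the
surjection $R/\mathfrak m^{n+1}\to R/(J_y+\mathfrak m^{n+1})$.
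The kernel of a surjective linear map is determined by its maximal minors.
The maximal minors of $\alpha$ are global sections of $\det\mathcal P\cong\O_U$,
and they are constant because $H^0(U,\O_U)=H^0(Y,\O_Y)=k$.
Thus $J_y+\mathfrak m^{n+1}$ is independent of $y$ for every $n$.
By Krull's intersection theorem, so is $J_y$.

A closed subvariety through $0$ is determined by its ideal in $R$, so
$T:=Z-h(y)$ is independent of $y\in U_0$.
This means that $T-b=T$ whenever $b=h(y')-h(y)$ with $y,y'\in U_0$.
These points $b$ are dense in $T$. Therefore $T-T\subseteq T$, and $T$ is an
abelian subvariety.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X\xrightarrow{f}Y\xrightarrow{h}A$ be the Stein factorization of $a$, so that
$Y$ is a normal projective variety. Let $U$ be its smooth locus, and put $Z:=a(X)$
and $d:=\dim Y$. If $d=0$, then $A$ is a point by the universal property, so we
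assume that $d\ge1$.

Since $X_{\ol\eta}$ is reduced, so is the ring
$H^0(X_{\ol\eta},\O_{X_{\ol\eta}})=k(Y)\otimes_{k(Z)}k(\ol\eta)$.
In other words, $k(Y)/k(Z)$ is separable.
Consequently the geometric generic fiber of $f$ is an open and closed subscheme of
$X_{\ol\eta}$, and Theorem~\ref{thm:degree} applies to $f$.

By separability, $h^*\Omega_A^d\to\Omega_Y^d$ is generically surjective.
As $\Omega_A^d$ is a trivial bundle, there is a global $d$-form $\theta$ on $A$
whose pullback $h^*\theta$ to $U$ is non-zero.
The closure $D$ of the divisor of $h^*\theta$ is an effective canonical divisor
on $Y$. For $H$ very ample, Theorem~\ref{thm:degree} gives $D\cdot H^{d-1}\le0$, so
$D=0$. Thus $h^*\theta$ vanishes nowhere on $U$.

Lemma~\ref{lem:jets} now shows that $Z$ is a translate of an abelian subvariety,
and the universal property forces $Z=A$.
Then $\theta$ is a form of top degree, and the non-vanishing of $h^*\theta$ says
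that $h$ is \'etale on $U$. By Theorem~\ref{thm:etale}, $Y$ is an abelian variety.
We can therefore write $f=s\circ a$ for some $s:A\to Y$.
Since $a=h\circ f$ and both $f$ and $a$ are surjective, $s$ is inverse to $h$.
Hence $a_*\O_X=h_*\O_Y=\O_A$.
\end{proof}

\begin{thebibliography}{Mum70}

\bibitem[Abr94]{Abr94}
D.~Abramovich, \emph{Subvarieties of semiabelian varieties},
Compositio Math. \textbf{90} (1994), 37--52.

\bibitem[BK05]{BK05}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and
representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Eji19a]{Eji19a}
S.~Ejiri, \emph{When is the Albanese morphism an algebraic fiber space in positive
characteristic?}, Manuscripta Math. \textbf{160} (2019), 239--264;
arXiv:1704.08652.

\bibitem[Eji19b]{Eji19b}
S.~Ejiri, \emph{Positivity of anticanonical divisors and $F$-purity of fibers},
Algebra Number Theory \textbf{13} (2019), 2057--2080; arXiv:1604.02022.

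\bibitem[EP23]{EP23}
S.~Ejiri and Zs.~Patakfalvi, \emph{The Demailly--Peternell--Schneider conjecture
is true in positive characteristic}, arXiv:2305.02157.

\bibitem[FZ26]{FZ26}
J.~Fan and L.~Zhang, \emph{The structure of varieties with nef anticanonical
divisor in positive characteristic}, arXiv:2611.19691.

\bibitem[Fuj83]{Fuj83}
T.~Fujita, \emph{Vanishing theorems for semipositive line bundles},
Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer,
1983, 519--528.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. 224, Springer, 1971.

\bibitem[HP16]{HP16}
C.~Hacon and Zs.~Patakfalvi, \emph{On the characterization of abelian varieties in
characteristic $p>0$}, arXiv:1602.01791.

\bibitem[HW02]{HW02}
N.~Hara and K.-i.~Watanabe, \emph{F-regular and F-pure rings vs.\ log terminal and
log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002), 363--392.

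\bibitem[Kaw81]{Kaw81}
Y.~Kawamata, \emph{Characterization of abelian varieties},
Compositio Math. \textbf{43} (1981), 253--276.

\bibitem[Kee03]{Kee03}
D.~S.~Keeler, \emph{Ample filters of invertible sheaves},
J. Algebra \textbf{259} (2003), 243--283; corrected version, arXiv:math/0108068.

\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Pat14]{Pat14}
Zs.~Patakfalvi, \emph{Semi-positivity in positive characteristics},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 991--1025.

\bibitem[PSZ18]{PSZ18}
Zs.~Patakfalvi, K.~Schwede and W.~Zhang, \emph{$F$-singularities in families},
Algebr. Geom. \textbf{5} (2018), 264--327.

\bibitem[Wan16]{Wan16}
Y.~Wang, \emph{On the characterization of abelian varieties for log pairs in zero
and positive characteristic}, preprint, 2016.

\bibitem[Zha05]{Zha05}
Q.~Zhang, \emph{On projective varieties with nef anticanonical divisors},
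Math. Ann. \textbf{332} (2005), 697--703.

\end{thebibliography}
\end{document}
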